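\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\MDL}{\mathcal{MDL}}
\newcommand{\EMDL}{\mathcal{EMDL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\idis}{\ovee}
\newcommand{\Idis}{\mathop{\text{\Large$\ovee$}}}
\newcommand{\dep}[1]{\mathord{=}(#1)}
\newcommand{\md}{\mathrm{md}}

\title{The Expressive Power of Modal Dependence Logic\\ with Restricted Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
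We characterize the expressive power of modal dependence logic $\MDL$ and, more generally, of modal logic with an arbitrary set of extended dependence atoms. A nonempty property of teams is definable if and only if it is downward closed, closed under team $k$-bisimulation for some $k$, and closed under unions of concordant teams. Concordance is a bisimulation-like relation determined by the atoms. The theorem of Hella, Luosto, Sano and Virtema is the case in which all atoms are available. Furthermore, we show that translating $\MDL$-definable formulas into $\MDL$ costs exactly two exponentials from modal logic with intuitionistic disjunction, and exactly three from extended modal dependence logic. Finally, we prove that deciding $\MDL$-definability for these two logics is $\mathrm{coNEXP}$-complete and $\mathrm{coN2EXP}$-complete, respectively.
\end{abstract}

\section{Introduction}

A functional dependence is a property of a collection of situations rather than of a single one. For this reason the dependence logic of V\"a\"an\"anen \cite{va07} is interpreted in the team semantics of Hodges \cite{hodges}. Its modal version $\MDL$ \cite{va08} evaluates formulas in sets of states of a Kripke model, and has atoms $\dep{p_1,\dots,p_n,q}$ whose arguments are proposition symbols. Ebbing et al.\ \cite{ebbing} defined the extended logic $\EMDL$, where the arguments may be any modal formulas. They showed that the extension is proper: $\dep{\Diamond p}$ is not definable in $\MDL$.

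Without modalities, the restriction on arguments is harmless. Propositional dependence logic defines every nonempty downward closed property of teams \cite{yang}, as does inquisitive logic \cite{ciardelli}. Hella, Luosto, Sano and Virtema \cite{HLSV} found the modal counterpart of these results. They proved that $\EMDL$ is equivalent to modal logic with intuitionistic disjunction, $\ML(\idis)$, and that both are characterized by downward closure and closure under team $k$-bisimulation. Characterizations in the same style followed for modal logic with extended inclusion atoms \cite{HS} and with classical negation \cite{KMSV}. All these logics can describe a state up to $k$-bisimulation inside their team operators. This is what $\MDL$ cannot do. Its power to define frames has been studied \cite{SV}, but to our knowledge the team properties it defines have not been characterized.

In this paper we give such a characterization, for $\MDL$ and for every other choice of permitted dependence atoms. We introduce relations called concords. Two states related by a concord cannot jointly violate an atom, and their successors can be divided between them so that the two shares are again related. We prove that closure under unions of concordant teams is precisely the condition that has to be added to those of \cite{HLSV} (Corollary~\ref{main}). The result holds for all atoms of lower dimension at most two, and we show that no condition on unions of two teams can work for dimension three. It also yields an exact criterion for a set of arguments to give the full power of $\ML(\idis)$.

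Furthermore, we determine the cost of translating into $\MDL$ when a translation exists. Exponential lower bounds for eliminating atoms were proved in \cite{HLSV} and by L\"uck and Vilander \cite{LV}. We show that merely restricting the arguments of the atoms is much more expensive. The worst-case length of an $\MDL$-equivalent of an $\EMDL$-formula of length $n$ is $2^{2^{2^{\Theta(n)}}}$. For $\ML(\idis)$ the cost is doubly exponential (Corollary~\ref{upper} and Theorem~\ref{lower}).

Finally, we show that the characterization is effective. Whether a given formula is definable in $\MDL$ is a $\mathrm{coNEXP}$-complete problem for $\ML(\idis)$, and a $\mathrm{coN2EXP}$-complete problem for $\EMDL$ (Theorem~\ref{complexity}).

\section{Background}

In this section we fix the logics, recall their normal form, and state the theorem that we are going to generalize.

\subsection{Modal logics with team semantics}

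Let $\Phi$ be a finite nonempty set of proposition symbols. The formulas of $\ML$ are built from the literals $p,\neg p$, where $p\in\Phi$, by $\land,\lor,\Diamond,\Box$. For $\theta\in\ML$ we write $\neg\theta$ for the negation normal form of its negation, and we use $\top,\bot,\to,\leftrightarrow$ as abbreviations. The logic $\ML(\idis)$ adds the binary connective $\idis$. The logic $\EMDL$ adds the atoms $\dep{\psi_1,\dots,\psi_n,\theta}$ with $n\ge0$ and arguments in $\ML$. In $\MDL$ the arguments must belong to $\Phi$. The modal depth $\md(\varphi)$ takes the arguments of atoms into account. The length $|\varphi|$ counts each proposition symbol as one symbol.

A \emph{team} of a Kripke model $K=(W,R,V)$ is a subset of $W$. We write $R[T]$ for the set of successors of states in $T$, and $R[w]$ for $R[\{w\}]$. A state without successors is a \emph{dead end}. We write $T[R]T'$ if $T'\subseteq R[T]$ and every state in $T$ has a successor in $T'$.

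\begin{definition}
A literal is true in a team if it is true in all its states, and $\land$ has its usual meaning. Moreover,
\begin{align*}
K,T\models\varphi\lor\psi&\iff T=T_1\cup T_2\text{ for some $T_1,T_2$ with }K,T_1\models\varphi\text{ and }K,T_2\models\psi,\\
K,T\models\varphi\idis\psi&\iff K,T\models\varphi\text{ or }K,T\models\psi,\\
K,T\models\Diamond\varphi&\iff K,T'\models\varphi\text{ for some $T'$ with }T[R]T',\\
K,T\models\Box\varphi&\iff K,R[T]\models\varphi.
\end{align*}
The atom $\dep{\psi_1,\dots,\psi_n,\theta}$ is true in $T$ if any two states of $T$ that agree on all $\psi_i$ agree on $\theta$.
\end{definition}

We omit $K$ when it is clear. The following facts are standard; see \cite{va08,sevenster,ebbing,HLSV}.

\begin{proposition}\label{basic}
\begin{enumerate}
\item[(i)] A formula of $\ML$ is true in a team if and only if it is true in each state of the team in the sense of Kripke semantics.
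\item[(ii)] Every formula is true in the empty team, and truth is preserved under subteams.
\item[(iii)] The operators $\land,\lor,\Diamond,\Box$ distribute over $\idis$. Moreover, $\dep{\bar\psi,\theta}\equiv\Idis_f(\theta\leftrightarrow f(\bar\psi))$, where $f$ ranges over all Boolean functions of the appropriate arity.
\end{enumerate}
\end{proposition}

By (iii), every formula $\varphi$ has a \emph{normal form} $\Idis\Psi$, where $\Psi$ is a finite set of $\ML$-formulas of modal depth at most $\md(\varphi)$. If $|\varphi|=n$, the total length of $\Psi$ is $2^{O(n)}$ for $\varphi\in\ML(\idis)$, and $2^{2^{O(n)}}$ for $\varphi\in\EMDL$.

\subsection{Definability and coherence}

A formula $\varphi$ \emph{defines} the class $\Vert\varphi\Vert$ of all pairs $(K,T)$ with $K,T\models\varphi$. We write $\mathcal L\le\mathcal L'$ if every class definable in $\mathcal L$ is definable in $\mathcal L'$, and $\mathcal L\equiv\mathcal L'$ if the converse holds too. A class is \emph{downward closed} if it is closed under passing to subteams.

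A team is \emph{critical} for $\varphi$ if it falsifies $\varphi$ and all its proper subteams satisfy $\varphi$. If $\Idis\Psi$ is the normal form of $\varphi$, then every team falsifying $\varphi$ includes a critical team, and critical teams have at most $|\Psi|$ states. Indeed, one counterexample to each member of $\Psi$ suffices. The formula $\varphi$ is \emph{$n$-coherent} \cite{jarmo}, or has \emph{lower dimension} at most $n$ \cite{HLSV}, if all its critical teams have at most $n$ states. Dependence atoms are $2$-coherent.

\begin{definition}
Let $\cA$ be any set of $2$-coherent formulas of $\EMDL$ or $\ML(\idis)$. The formulas of $\ML(\cA)$ are built from the literals and the members of $\cA$ by $\land,\lor,\Diamond,\Box$. For $\Delta\subseteq\ML$, we write $\MDL[\Delta]$ for $\ML(\cA)$ when $\cA$ consists of all dependence atoms with arguments in $\Delta$.
\end{definition}

Thus $\MDL=\MDL[\Phi]$ and $\EMDL=\MDL[\ML]$. The set $\cA$ need not be finite or closed under substitution.

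\subsection{Bisimulation and definability}

Two states are $0$-bisimilar if they have the same valuation. They are $(k+1)$-bisimilar if, in addition, every successor of either is $k$-bisimilar to some successor of the other. There are finitely many $k$-bisimilarity classes. The class of $w$ is defined by the \emph{Hintikka formula} $\chi^k_w\in\ML$ of depth $k$, and it consists of the states that agree with $w$ on all $\ML$-formulas of depth at most $k$; see \cite{BRV}.

Two teams, possibly of different models, are \emph{team $k$-bisimilar} if they meet the same $k$-bisimilarity classes. By the normal form, $\Vert\varphi\Vert$ is closed under team $k$-bisimulation whenever $k\ge\md(\varphi)$.

\begin{theorem}[\cite{HLSV}]\label{hlsv}
A nonempty class is definable in $\EMDL$ if and only if it is definable in $\ML(\idis)$, if and only if it is downward closed and closed under team $k$-bisimulation for some $k$.
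\end{theorem}

\section{$\ML(\cA)$ and concordant unions}

In this section we fix a set $\cA$ of $2$-coherent formulas and characterize the expressive power of $\ML(\cA)$.

\subsection{Concords}

States $w,v$ of a model \emph{clash} if some $\alpha\in\cA$ is true in $\{w\}$ and in $\{v\}$ but false in $\{w,v\}$. For $\MDL[\Delta]$ this means that they disagree on a member of $\Delta$. For $\MDL$ it means that their valuations differ.

\begin{definition}\label{concord}
Let $K=(W,R,V)$. A relation $Z\subseteq W\times W$ is an \emph{$\cA$-concord} if for all $(w,v)\in Z$:
\begin{enumerate}
\item[(i)] $w$ and $v$ do not clash;
\item[(ii)] there are $A\subseteq R[w]$ and $B\subseteq R[v]$ such that $A\cup B=R[w]\cup R[v]$ and $A\times B\subseteq Z$.
\end{enumerate}
Teams $S,T$ of $K$ are \emph{concordant} if $S\times T$ is included in some $\cA$-concord. A class $\cK$ is \emph{closed under $\cA$-concordant unions} if $(K,S\cup T)\in\cK$ whenever $(K,S),(K,T)\in\cK$ and $S,T$ are concordant.
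\end{definition}

The identity is a concord, and so are converses and unions of concords. Hence every model has a largest concord $\approx$, which is reflexive and symmetric. It need not be transitive. States $w,v$ are \emph{concordant} if $w\approx v$, and otherwise they \emph{conflict}. The words \emph{path}, \emph{connected} and \emph{component} refer to the graph of conflicting pairs and its induced subgraphs, unless another graph is named.

\begin{lemma}\label{criterion}
We have $w\approx v$ if and only if $w,v$ do not clash and every connected subset of $R[w]\cup R[v]$ is included in $R[w]$ or in $R[v]$.
\end{lemma}

\begin{proof}
Assume that $w\approx v$, and take $A,B$ as in Definition~\ref{concord}. Two conflicting states of $A\cup B$ are both in $A\setminus B$ or both in $B\setminus A$. So a connected subset of $A\cup B$ is included in $A$ or in $B$.

Conversely, let $A$ be the union of those components of $R[w]\cup R[v]$ that are included in $R[w]$, and let $B$ be the union of the others. Then $B\subseteq R[v]$ and $A\times B\subseteq{\approx}$. Hence ${\approx}\cup\{(w,v)\}$ is a concord.
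\end{proof}

\begin{corollary}\label{nested}
\begin{enumerate}
\item[(i)] If $w,v$ do not clash and $R[w]\subseteq R[v]$, then $w\approx v$.
\item[(ii)] In the case of $\MDL$, if neither of $R[w],R[v]$ includes the other and two different valuations occur in their union, then $w$ and $v$ conflict.
\end{enumerate}
\end{corollary}

\begin{proof}
Claim (i) is immediate. For (ii), note that a set in which two different valuations occur is connected.
\end{proof}

\begin{lemma}\label{critical}
A formula $\varphi$ is preserved under concordant unions in $K$ if and only if every critical team for $\varphi$ in $K$ is connected.
\end{lemma}

\begin{proof}
A disconnected critical team is the union of two concordant proper subteams. Conversely, suppose that $S,T$ are concordant and satisfy $\varphi$, and that $U\subseteq S\cup T$ is critical. Then $U\cap S$ and $U\setminus S$ are nonempty and concordant, so $U$ is disconnected.
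\end{proof}

The next lemma lifts condition (ii) of Definition~\ref{concord} from states to teams, in the two forms required by the modalities.

\begin{lemma}\label{successors}
Let $S$ and $T$ be concordant.
\begin{enumerate}
\item[(i)] There are concordant $A\subseteq R[S]$ and $B\subseteq R[T]$ with $A\cup B=R[S\cup T]$.
\item[(ii)] If $S,T$ are finite, $S[R]S'$ and $T[R]T'$, then there are concordant $A\subseteq S'$ and $B\subseteq T'$ with $(S\cup T)[R](A\cup B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that every component of $R[S]\cup R[T]$ is included in $R[S]$ or in $R[T]$. Otherwise, take a shortest path $x_0,\dots,x_m$ in this set with $x_0\notin R[T]$ and $x_m\notin R[S]$. By minimality, $x_1,\dots,x_m\in R[T]$. Choose $w\in S$ with $wRx_0$, and let $i$ be least with $x_i\notin R[w]$. Then $i\ge1$, so $vRx_i$ for some $v\in T$. The connected set $\{x_0,\dots,x_i\}\subseteq R[w]\cup R[v]$ is included in neither $R[w]$ nor $R[v]$. This contradicts Lemma~\ref{criterion}.

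(ii) For $w\in S$, choose $a_w\in S'\cap R[w]$, and let $C_w$ be its component in $R[w]$. For $v\in T$, choose $b_v\in T'\cap R[v]$, and let $D_v$ be its component in $R[v]$. If $a_w$ and $b_v$ conflict, then $C_w\cup D_v$ is connected, and so it is included in $R[w]$ or in $R[v]$. In that case $D_v\subseteq C_w$ or $C_w\subseteq D_v$.

Consider the inclusion-minimal sets among the finitely many $C_w$ and $D_v$. For each of them choose just one of its names, $C_w$ or $D_v$, and accordingly put $a_w$ in $A$ or $b_v$ in $B$. Distinct minimal sets are incomparable, so $A$ and $B$ are concordant. For every $u\in S\cup T$ the set $R[u]$ includes a minimal set, and hence meets $A\cup B$. Finally, $A\cup B\subseteq R[S\cup T]$.
\end{proof}

\subsection{Characterizing the expressive power of $\ML(\cA)$}

We first show that the new closure condition is necessary.

\begin{theorem}\label{sound}
Every class definable in $\ML(\cA)$ is closed under $\cA$-concordant unions.
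\end{theorem}

\begin{proof}
We show by induction on $\varphi$ that if concordant teams $S,T$ satisfy $\varphi$, then so does $S\cup T$. Since a counterexample includes a finite one, we may assume that $S$ and $T$ are finite.
\begin{itemize}
\item The cases of literals and conjunctions are immediate.
\item Let $\varphi\in\cA$. A subteam of $S\cup T$ with at most two states is included in $S$ or in $T$, or else consists of two states that satisfy $\varphi$ and do not clash. So it satisfies $\varphi$, and the claim follows by $2$-coherence.
\item Let $\varphi=\psi_1\lor\psi_2$, as witnessed by $S=S_1\cup S_2$ and $T=T_1\cup T_2$. Since $S_i$ and $T_i$ are concordant, $S_i\cup T_i\models\psi_i$ for $i=1,2$.
\item Let $\varphi=\Box\psi$ or $\varphi=\Diamond\psi$. The teams $A,B$ given by the corresponding part of Lemma~\ref{successors} satisfy $\psi$ by downward closure. Hence $A\cup B\models\psi$, and $S\cup T\models\varphi$.\qedhere
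\end{itemize}
\end{proof}

For the converse we need formulas saying that a team omits one of several given types. In \cite{yang,HLSV} they are obtained by a counting argument due to Huuskonen, in which any two types can be told apart by constancy atoms. The following variant needs this only along the edges of a tree. We call $\ML$-formulas \emph{exclusive} if no state satisfies two of them.

\begin{lemma}\label{tree}
Let $\delta_1,\dots,\delta_n\in\ML$ be exclusive, where $n\ge1$, and let $E$ be the edge set of a tree on $\{1,\dots,n\}$. Suppose that $\varepsilon_e\equiv\delta_i\idis\delta_j$ for each $e=\{i,j\}\in E$. Then
\[
\neg(\delta_1\lor\dots\lor\delta_n)\lor\bigvee_{e\in E}\varepsilon_e\quad\equiv\quad\neg\delta_1\idis\dots\idis\neg\delta_n.
\]
\end{lemma}

\begin{proof}
In a team satisfying $\varepsilon_e$, at most one $\delta_i$ is realized. As $|E|=n-1$, the left side entails the right side. Conversely, suppose that no state of $T$ satisfies $\delta_r$, and root the tree at $r$. For $i\ne r$, assign the states of $T$ satisfying $\delta_i$ to the edge from $i$ to its parent. Assign the remaining states to the first disjunct.
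\end{proof}

\begin{theorem}\label{complete}
Let $\cK$ be nonempty, downward closed, closed under team $k_0$-bisimulation, and closed under $\cA$-concordant unions. Then $\cK$ is definable in $\ML(\cA)$.
\end{theorem}

\begin{proof}
We work in the canonical model $(W,R,V)$ of basic modal logic over $\Phi$; see \cite{BRV}. Every satisfiable complete $\ML$-theory is the theory of exactly one of its states. If $x\notin R[w]$, then there is $\theta\in\ML$ with $w\models\Box\theta$ and $x\not\models\theta$. The $\ML$-definable subsets of $W$ are the basic clopen sets of a compact topology.

Define a graph $G$ on $W$ by joining $x$ and $y$ if some formula of $\ML(\cA)$ is true in $\{x\}$ and in $\{y\}$ but false in $\{x,y\}$. For finite nonempty $C\subseteq W$, put
\[
\xi^k_C:=\Idis_{x\in C}\neg\chi^k_x.
\]

\emph{Claim 1. If $C$ is connected in $G$, then $\xi^k_C$ is definable in $\ML(\cA)$ for all sufficiently large $k$.}

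Take a spanning tree of $C$, and for each of its edges $e=\{x,y\}$ a formula $\varphi_e$ witnessing that edge. Let $k$ be at least the depth of every $\varphi_e$, and so large that the formulas $\chi^k_x$, $x\in C$, are exclusive. A team satisfying $\chi^k_x\lor\chi^k_y$ is team $k$-bisimilar to a subteam of $\{x,y\}$. Therefore $\varphi_e\land(\chi^k_x\lor\chi^k_y)\equiv\chi^k_x\idis\chi^k_y$, and Lemma~\ref{tree} applies.

\emph{Claim 2. The set $Z$ of pairs not joined in $G$ is a concord.}

Let $(w,v)\in Z$. Clearly $w$ and $v$ do not clash. As in Lemma~\ref{criterion}, it suffices to show that every $G$-component of $R[w]\cup R[v]$ is included in $R[w]$ or in $R[v]$. Otherwise there is a finite $G$-connected set $C\subseteq R[w]\cup R[v]$ containing states $x\notin R[w]$ and $y\notin R[v]$. For large $k$ we have $w\models\Box\neg\chi^k_x$ and $v\models\Box\neg\chi^k_y$. Then $\Box\xi^k_C$ is true in $\{w\}$ and in $\{v\}$, but false in $\{w,v\}$. By Claim~1 this contradicts $(w,v)\in Z$.

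Membership of a team in $\cK$ depends only on the set of $k_0$-bisimilarity classes that it meets. Call a set of classes \emph{forbidden} if it is minimal among the sets that correspond to teams outside $\cK$. There are finitely many forbidden sets, they are nonempty, and a team is outside $\cK$ exactly when it meets all members of one of them. So it suffices to find, for each forbidden set $\{P_1,\dots,P_n\}$, a formula of $\ML(\cA)$ that is true throughout $\cK$ and false in every team meeting all $P_i$.

Regard the $P_i$ as clopen subsets of $W$, and let $\bar x\in P_1\times\dots\times P_n$. The team $C=\{x_1,\dots,x_n\}$ is outside $\cK$, while all its proper subteams are in $\cK$. By Claim~2 and closure under concordant unions, $C$ is connected in $G$. By Claim~1, $\xi^k_C$ is definable in $\ML(\cA)$ for some $k\ge k_0$ depending on $\bar x$. A team falsifying $\xi^k_C$ meets all $P_i$, so $\xi^k_C$ is true throughout $\cK$. Moreover, it is false in $\{y_1,\dots,y_n\}$ for every $\bar y$ in the open neighbourhood
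\[
\{\bar y\mid y_i\models\chi^k_{x_i}\text{ for all }i\}
\]
of $\bar x$. Finitely many of these neighbourhoods cover the compact space $P_1\times\dots\times P_n$. Take the conjunction of the corresponding formulas. A team of any model that meets all $P_i$ contains states with the same theories as the members of some tuple in this space, and so it falsifies the conjunction.
\end{proof}

Theorems \ref{sound} and \ref{complete}, together with the facts of Section~2, give our main result.

\begin{corollary}\label{main}
Let $\cA$ be any set of $2$-coherent formulas. A class $\cK$ is definable in $\ML(\cA)$ if and only if it is nonempty, downward closed, closed under team $k$-bisimulation for some $k$, and closed under $\cA$-concordant unions.

In particular, this characterizes $\MDL$ when condition (i) of Definition~\ref{concord} is read as ``$w$ and $v$ have the same valuation''.
\end{corollary}

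For $\EMDL$, concordant states satisfy the same modal formulas. The last condition then follows from closure under team $k$-bisimulation, and we recover Theorem~\ref{hlsv}.

The following example shows that $2$-coherence cannot be weakened to $3$-coherence, however concordance of two teams is redefined.

\begin{example}\label{three}
Let $\Phi=\{p,q\}$ and $\gamma:=\dep{p}\land\dep{q}$. The formula $\alpha:=\gamma\lor\gamma$ says that at most two valuations occur, and it is $3$-coherent. Let $\mathcal L$ be $\ML$ with $\alpha$ as an additional atom, and let $\varphi:=\gamma\lor\gamma\lor\gamma$.

Suppose that $S$ and $T$ satisfy $\varphi$ and $S\cup T$ does not. Then $S$ omits some valuation $a$, and $T$ omits some valuation $b$. Let $\chi$ describe a valuation other than $a$ and $b$. The $\mathcal L$-formula $\chi\lor\alpha$ is true in $S$ and $T$ and false in $S\cup T$. Thus every union that preserves all formulas of $\mathcal L$ preserves $\varphi$.

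Nevertheless, $\varphi$ is not definable in $\mathcal L$. Let $W$ consist of four dead ends, one for each valuation. Here formulas $\Box\psi$ hold in all teams, and formulas $\Diamond\psi$ only in the empty team. An easy induction shows that an $\mathcal L$-formula true in two singletons is true in their union. We claim that an $\mathcal L$-formula true in all three-element teams is true in $W$. The only nontrivial step is $\psi_1\lor\psi_2$. Let $N_i$ be the set of states whose singletons falsify $\psi_i$. These sets are disjoint, and we may assume $|N_1|\le|N_2|$. If $|N_2|\le2$, split $W$ into a pair avoiding $N_1$ and a pair avoiding $N_2$. If $|N_2|=3$, then $N_2\models\psi_1$, and the remaining state satisfies $\psi_2$. If $|N_2|=4$, apply the induction hypothesis to $\psi_1$. The claim fails for $\varphi$.
\end{example}

\section{When $\MDL[\Delta]$ is equivalent to $\ML(\idis)$}

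The characterization reduces the comparison of two logics to a question about pairs of states.

\begin{corollary}\label{compare}
Let $\cA,\cB$ be sets of $2$-coherent formulas. Then $\ML(\cA)\le\ML(\cB)$ if and only if no two $\cB$-concordant states clash with respect to $\cA$.
\end{corollary}

\begin{proof}
Necessity follows by applying Theorem~\ref{sound} for $\cB$ to the members of $\cA$. Conversely, the condition implies that every $\cB$-concord is an $\cA$-concord, and Corollary~\ref{main} applies.
\end{proof}

For instance, the constancy atoms $\dep{\delta}$, $\delta\in\Delta$, already give the full power of $\MDL[\Delta]$. Also, $\dep{\theta}$ is definable in $\MDL$ if and only if the truth of $\theta$ depends only on the valuation of a state. This is because every state is concordant with a dead end having the same valuation. The result of \cite{ebbing} on $\dep{\Diamond p}$ is a special case.

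We can now say exactly which arguments are needed for the equivalence in Theorem~\ref{hlsv}.

\begin{theorem}
Let $\Phi\subseteq\Delta\subseteq\ML$. Then $\MDL[\Delta]\equiv\ML(\idis)$ if and only if, in every model, any two states $w,v$ that agree on $\Delta$ and satisfy $R[w]\subseteq R[v]$ agree on all $\ML$-formulas.
\end{theorem}

\begin{proof}
By Corollary~\ref{compare}, the equivalence holds exactly when concordant states agree on all $\ML$-formulas. So the condition is necessary by Corollary~\ref{nested}(i).

Assume the condition. We show by induction on $k$ that $w\approx v$ implies that $w,v$ are $k$-bisimilar. The case $k=0$ holds since $\Phi\subseteq\Delta$. In the step from $k$ to $k+1$, the condition applies directly if one of $R[w],R[v]$ includes the other. Otherwise $R[w]\setminus R[v]$ and $R[v]\setminus R[w]$ are nonempty. By Definition~\ref{concord}(ii), every state of the first set is concordant with, and hence $k$-bisimilar to, every state of the second. Common successors are matched with themselves.
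\end{proof}

Thus it suffices to have $\Phi$ and the formulas saying that the successors of a state meet at least $i$ classes of $k$-bisimilarity, for $i,k\in\mathbb N$. On the other hand, no set $\Delta$ of bounded modal depth $d$ suffices. To see this, make all proposition symbols false, let $w$ start a chain of length $d$, and let $v$ have the successors of $w$ together with a chain of length $d+1$.

\section{The size of translations into $\MDL$}

From now on, concordance always refers to $\MDL$. The proof of Theorem~\ref{complete} gives no bound on the length of the defining formula. In this section we give a constructive proof for $\MDL$, and show that the number of exponentials in the resulting bounds is optimal.

\subsection{Upper bounds}

We replace the canonical model by small models obtained by selective filtration.

\begin{theorem}\label{small}
Let $\Psi$ be a nonempty finite set of $\ML$-formulas of modal depth at most $k$ and total length $s$. Put $\varphi:=\Idis\Psi$ and $N:=(2s)^{k+1}$. If $\varphi$ is preserved under concordant unions in all models with at most $N$ states, then $\varphi$ is equivalent to an $\MDL$-formula of modal depth at most $k$ and length $2^{O(N^2)}$.
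\end{theorem}

\begin{proof}
We may assume that every symbol of $\Phi$ occurs in $\Psi$, since other symbols can be made false everywhere. Let $\Sigma$ consist of $\Phi$ and the subformulas of members of $\Psi$, so that $|\Sigma|\le s$.

Fix a critical team $U$ for $\varphi$ in some model $K$, and put $L_0:=U$. For $j<k$, form $L_{j+1}$ as follows: for each $u\in L_j$ and $\theta\in\Sigma$, select a successor of $u$ satisfying $\theta$ and one falsifying $\theta$, whenever these exist. Since $|U|\le s$, we have $\sum_{j\le k}|L_j|\le N$.

We define formulas $\delta_{j,u}$ for $u\in L_j$ by downward recursion on $j$. List the formulas $\theta\in\Sigma$ with $\md(\theta)\le k-j$ and, if $j<k$, the formulas $\Diamond\delta_{j+1,x}$ with $x\in L_{j+1}$. Let $\delta_{j,u}$ be the conjunction of the listed formulas true at $u$ and the negations of the others. It has depth at most $k-j$. For fixed $j$, distinct formulas of this kind are exclusive.

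Let $M$ be the model with disjoint layers $0,\dots,k$, in which the states of layer $j$ are the distinct formulas $\delta_{j,u}$. A symbol $p$ is true at $\delta$ if $\delta$ entails $p$. There is an edge from $\delta$ in layer $j$ to $\delta'$ in layer $j+1$ if $\delta$ entails $\Diamond\delta'$. If there is no such edge, then $\delta$ entails $\neg\Diamond\delta'$. We claim that
\begin{equation}\label{truth}
M,\delta_{j,u}\models\theta\iff K,u\models\theta\qquad\text{for }\theta\in\Sigma\text{ with }\md(\theta)\le k-j.
\end{equation}
We use induction on $\theta$. Only the modal steps need an argument. If $u\models\Diamond\theta'$, then a selected successor $x$ satisfies $\theta'$, and $\delta_{j+1,x}$ is a witness in $M$. Conversely, suppose that a successor $\delta_{j+1,x}$ of $\delta_{j,u}$ satisfies $\theta'$ in $M$. By induction $x\models\theta'$, so $\delta_{j+1,x}$ entails $\theta'$. As $u\models\Diamond\delta_{j+1,x}$, we get $u\models\Diamond\theta'$. The case of $\Box$ is dual.

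By \eqref{truth}, layer $0$ is a critical team for $\varphi$ in $M$. By the hypothesis and Lemma~\ref{critical}, it is connected.

For each nonempty connected subset $C$ of layer $j$ we now construct an $\MDL$-formula $\xi_C\equiv\Idis_{\delta\in C}\neg\delta$ of depth at most $k-j$, by downward recursion on $j$. By Lemma~\ref{tree} it suffices to define $\delta\idis\delta'$ for conflicting states $\delta,\delta'$ of layer $j$. If they disagree on a symbol $p$, we use $(\delta\lor\delta')\land\dep{p}$. Otherwise, Lemma~\ref{criterion} gives a connected set $D\subseteq R[\delta]\cup R[\delta']$ included in neither part, and we use
\[
(\delta\lor\delta')\land\Box\xi_D.
\]
This is correct in every model. The successors of a team satisfying $\delta$ omit some formula of $D$, and likewise for $\delta'$. The successors of a team realizing both $\delta$ and $\delta'$ realize all formulas of $D$.

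Let $\xi_U$ be the formula obtained for layer $0$. It is false in $U$. It is entailed by $\varphi$, because the negation of each member of $\Psi$ is a conjunct of some formula in layer $0$. Hence $\varphi$ is equivalent to the conjunction of the formulas $\xi_U$ for all critical teams $U$ in all models.

Each layer multiplies the lengths of our formulas by $N^{O(1)}$, so $|\xi_U|\le N^{O(k+1)}\le2^{O(N)}$. By \eqref{truth} and the definition of the edges, the layered model $M$ determines the formulas $\delta_{j,u}$, and hence $\xi_U$, up to equivalence. There are $2^{O(N^2)}$ such layered models up to isomorphism, so this many conjuncts suffice.
\end{proof}

Combining this with Theorem~\ref{sound} and the size of the normal form, we obtain the following bounds.

\begin{corollary}\label{upper}
Let $\varphi$ be an $\MDL$-definable formula of length $n$ and modal depth $k$. Then $\varphi$ has an $\MDL$-equivalent of modal depth at most $k$ and of length
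\[
2^{2^{O(n(k+1))}}\quad\text{if }\varphi\in\ML(\idis),\qquad\qquad 2^{2^{2^{O(n)}}}\quad\text{if }\varphi\in\EMDL.
\]
\end{corollary}

\subsection{Coding words by concordant states}\label{coding}

For the lower bounds we need many states that short formulas can tell apart, but that are pairwise concordant. We use proposition symbols $p,q_1,q_2,\dots$, finitely many at a time. In the models that we construct, a symbol is false unless we say otherwise.

Let $g_1,\dots,g_t$ be dead ends, with $q_i$ true at $g_i$. Let $b_i$ have the successors $g_1,\dots,g_i$. The \emph{bit formulas}
\[
\beta_i:=\Diamond(\Diamond q_i\land\Box\neg q_{i+1})\qquad(1\le i\le t)
\]
have constant length. A state with successor set $\{b_i\mid i\in I\}$ satisfies $\beta_i$ exactly for $i\in I$.

We say that the states $b_i$ have \emph{height} $0$. A state has height $j+1$ if it satisfies no proposition symbol and all its successors have height $j$. In particular, a dead end satisfying no symbol has every positive height. \emph{States with a common height are concordant.} For height $0$ this is Corollary~\ref{nested}(i), and the induction step follows by taking $A=R[w]$ and $B=R[v]$ in Definition~\ref{concord}.

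Given $n\ge1$, we treat the two logics together by setting
\[
(m,\ell):=(0,2n)\quad\text{for }\ML(\idis),\qquad\qquad(m,\ell):=(n,2)\quad\text{for }\EMDL.
\]
A \emph{word} is a function $X\colon\{0,1\}^m\to\{0,1\}^\ell$. Fix a tuple $\bar\pi$ of $m$ bit formulas. A \emph{track} is a tuple $\bar\kappa$ of $\ell$ further bit formulas; different tracks are disjoint. Let $[\bar\kappa=X]$ be an $\ML$-formula saying that $X$ maps the truth values of $\bar\pi$ to those of $\bar\kappa$. By Proposition~\ref{basic}(iii),
\[
\mathrm{Fun}(\bar\kappa):=\bigwedge_{i\le\ell}\dep{\bar\pi,\kappa_i}\equiv\Idis_X[\bar\kappa=X],
\qquad
\mathrm{Dif}(\bar\kappa):=\bigvee_{i\le\ell}\dep{\bar\pi,\kappa_i}\equiv\Idis_X\neg[\bar\kappa=X].
\]
If $m=0$, we write the atoms as $\kappa_i\idis\neg\kappa_i$. So both formulas belong to the logic in question and have length $O(n)$.

A \emph{code} is the root of a full binary tree of depth $m$ whose leaves have successors among the $b_i$, in such a way that the values of $\bar\pi$ at each leaf spell its address. The other bits at the leaves can be chosen freely. A code has height $m+1$. It \emph{carries} $X$ on the track $\bar\kappa$ if it satisfies $\Box^m[\bar\kappa=X]$.

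For $\sigma\in\ML$, the \emph{$\sigma$-part} of a team is the set of its states satisfying $\sigma$.

\begin{lemma}\label{parts}
Let $\sigma_1,\dots,\sigma_r\in\ML$ be exclusive, and let $\psi_1,\dots,\psi_r$ be all in $\ML(\idis)$ or all in $\EMDL$. The property ``for some $i$, the $\sigma_i$-part satisfies $\psi_i$'' is defined by a formula of the same logic. For fixed $r$, its length is linear in the total length of the $\sigma_i$ and $\psi_i$.
\end{lemma}

\begin{proof}
In $\ML(\idis)$ use $\Idis_i(\neg\sigma_i\lor\psi_i)$. In $\EMDL$ put $\gamma:=\bigwedge_i\dep{\sigma_i}$, and use
\[
\neg\bigvee_i\sigma_i\ \lor\ \bigvee_i(\sigma_i\land\psi_i)\ \lor\ \underbrace{\gamma\lor\dots\lor\gamma}_{r-1}.
\]
Each copy of $\gamma$ can take any one part, but cannot meet two parts. So this formula holds exactly when some part can be assigned entirely to its own disjunct $\sigma_i\land\psi_i$.
\end{proof}

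\subsection{Lower bounds}

The dimensions of \cite{HLSV} are semantic invariants, so they cannot separate $\EMDL$ from $\MDL$ by size when both have formulas of large dimension. We adapt instead the fooling set method of communication complexity \cite{KN}.

\begin{theorem}\label{lower}
For each $n\ge1$ there are $\MDL$-definable formulas of length $O(n)$ as follows:
\begin{enumerate}
\item[(i)] a formula of $\ML(\idis)$, of modal depth $3$, all of whose $\MDL$-equivalents have length at least $2^{2^{2n}}$;
\item[(ii)] a formula of $\EMDL$, all of whose $\MDL$-equivalents have length at least $2^{2^{2^{n+1}}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use one track $\bar\kappa$ and one further bit formula $\rho$. Put $\alpha_1:=\neg p\land\Diamond^m\rho$, $\alpha_2:=\neg p\land\neg\Diamond^m\rho$, and
\[
\sigma_1:=\Diamond p\land\Diamond\alpha_2\land\neg\Diamond\alpha_1,\qquad
\sigma_2:=\Diamond p\land\Diamond\alpha_1\land\neg\Diamond\alpha_2,\qquad
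\sigma_3:=\Diamond\top\land\neg\Diamond p.
\]
Let $\varphi$ be given by Lemma~\ref{parts} with $\psi_1=\psi_2=\bot$ and $\psi_3=\Diamond^{m+1}\mathrm{Dif}(\bar\kappa)$. A team falsifies $\varphi$ exactly when it contains a $\sigma_1$-state, a $\sigma_2$-state and, for every word $X$, a $\sigma_3$-state satisfying $\Box^{m+1}[\bar\kappa=X]$.

\emph{Definability.} A critical team consists of one $\sigma_1$-state, one $\sigma_2$-state and some $\sigma_3$-states. The first two conflict by Corollary~\ref{nested}(ii). Every $\sigma_3$-state has a successor satisfying $\alpha_i$ for some $i\in\{1,2\}$, and then it conflicts with the $\sigma_i$-state for the same reason. So critical teams are connected, and $\varphi$ is definable in $\MDL$ by Lemma~\ref{critical} and Corollary~\ref{main}.

\emph{The model.} For each word $X$ and $i\in\{1,2\}$, let $c_{X,i}$ be a code carrying $X$ and satisfying $\alpha_i$. Let $u_{X,i}$ have $c_{X,i}$ as its only successor. Let $r$ be a dead end satisfying $p$. The \emph{hub} $h_i$ has as successors $r$ and all codes $c_{X,3-i}$. Thus $h_i\models\sigma_i$ and $u_{X,i}\models\sigma_3$. Put $Q_i:=\{h_i\}\cup\{u_{X,i}\mid X\text{ a word}\}$.

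The states $u_{X,i}$ have a common height, so they are pairwise concordant. Moreover, $R[u_{X,i}]\subseteq R[h_{3-i}]$. Consequently,
\begin{equation}\label{bridge}
\text{teams $S\subseteq Q_1$ and $T\subseteq Q_2$ are concordant unless $h_1\in S$ and $h_2\in T$.}
\end{equation}

Consider families $(S_a,T_a)_{a\in J}$ with $h_1\in S_a\subseteq Q_1$ and $h_2\in T_a\subseteq Q_2$. We say that such a family \emph{fools} $\psi$ if
\begin{itemize}
\item $S_a\models\psi$, $T_a\models\psi$ and $S_a\cup T_a\not\models\psi$ for all $a$; and
\item $S_a\cup T_b\models\psi$ or $S_b\cup T_a\models\psi$ whenever $a\ne b$.
\end{itemize}
For a set $I$ of words, put
\[
S_I:=\{h_1\}\cup\{u_{X,1}\mid X\in I\},\qquad T_I:=\{h_2\}\cup\{u_{X,2}\mid X\notin I\}.
\]
Then $S_I\cup T_{I'}$ falsifies $\varphi$ exactly when $I'\subseteq I$. So this family fools $\varphi$. There are $2^{2n}$ words in case (i) and $2^{2^{n+1}}$ in case (ii). Hence the theorem follows from the next claim.

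\emph{Claim. If $(S_a,T_a)_{a\in J}$ fools $\psi\in\MDL$, then $|J|\le|\psi|$.} We use induction on $\psi$.
\begin{itemize}
\item Let $\psi$ be a literal or a dependence atom. All states of $Q_1\cup Q_2$ have the same valuation, so $J=\emptyset$.

\item Let $\psi$ begin with a modality, and suppose that $a\in J$. Take a critical team $U\subseteq S_a\cup T_a$. By \eqref{bridge} and Theorem~\ref{sound}, $U$ contains both hubs. Suppose that it contains another state $u$. Then $R[u]\subseteq R[h]$ for a hub $h$. If $\psi=\Box\theta$, then $R[U]=R[U\setminus\{u\}]$. If $\psi=\Diamond\theta$, then a successor team witnessing $\psi$ for $U\setminus\{h\}$ also witnesses it for $U$. In both cases $U\models\psi$, a contradiction. So $\{h_1,h_2\}\not\models\psi$. Then every $S_a\cup T_b$ falsifies $\psi$, and $|J|\le1$.

\item Let $\psi=\psi_1\land\psi_2$. Assign each $a$ to a conjunct false in $S_a\cup T_a$. The two resulting subfamilies fool $\psi_1$ and $\psi_2$, respectively.

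\item Let $\psi=\psi_1\lor\psi_2$. By a \emph{split} of a team we mean a partition into a first part satisfying $\psi_1$ and a second part satisfying $\psi_2$. By downward closure, every team satisfying $\psi$ has a split. If a split of $S_a$ and a split of $T_a$ put the hubs in differently numbered parts, then \eqref{bridge} and Theorem~\ref{sound} give $S_a\cup T_a\models\psi$. Hence there is $c(a)\in\{1,2\}$ such that every split of $S_a$ or of $T_a$ puts its hub in part $c(a)$.

Consider the indices $a$ with $c(a)=1$. Let $F$ be the set of states $u_{X,i}$ whose singletons satisfy $\psi_2$. These states are pairwise concordant, so $F\models\psi_2$ by Theorem~\ref{sound}. We check that the pairs $(S_a\setminus F,T_a\setminus F)$ fool $\psi_1$. The second part of a split of $S_a$ or $T_a$ is included in $F$, so both members of the pair satisfy $\psi_1$. Their union does not, since otherwise $S_a\cup T_a\models\psi$. Finally, a split of $S_a\cup T_b$ restricts to splits of $S_a$ and $T_b$. Its second part is therefore included in $F$, and $(S_a\cup T_b)\setminus F\models\psi_1$.

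So at most $|\psi_1|$ indices have $c(a)=1$. Symmetrically, at most $|\psi_2|$ have $c(a)=2$.\qedhere
\end{itemize}
\end{proof}

\section{The complexity of definability}

In this section we classify the problem of deciding whether a given formula, over any finite set of proposition symbols, is definable in $\MDL$. Here $\mathrm{N2EXP}$ is nondeterministic time $2^{2^{\mathrm{poly}(n)}}$.

We use bounded tiling. An instance consists of a finite set $D$ of tiles, relations $\mathrm{Hor},\mathrm{Ver}\subseteq D^2$, a tile $d_0$, and a number $n$ in unary. A \emph{tiling of side $M$} is a map $f\colon\{0,\dots,M-1\}^2\to D$ with $f(0,0)=d_0$ that sends horizontally adjacent pairs into $\mathrm{Hor}$ and vertically adjacent pairs into $\mathrm{Ver}$. Deciding the existence of a tiling is $\mathrm{NEXP}$-hard for $M=2^n$, and $\mathrm{N2EXP}$-hard for $M=2^{2^n}$. This is the standard encoding of computations by tilings \cite[Section 6.1]{BGG}, with the input written into the tiles of the first row.

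We identify the words of Section~\ref{coding} with the cells of the square. If $m=0$, a word consists of two $n$-digit binary numbers. If $m=n$, its two components give the digits of two $2^n$-digit numbers. The arithmetic that we need is routine.

\begin{lemma}\label{arithmetic}
Let $\bar\kappa^1,\bar\kappa^2$ be tracks. There are $\ML$-formulas $\mathrm{Tree}$, $\mathrm{Right}$, $\mathrm{Up}$ and $\mathrm{Origin}$, computable in time polynomial in $n$, with the following properties. Every code satisfies $\mathrm{Tree}$. In any state satisfying $\mathrm{Tree}\land\Box^m([\bar\kappa^1=X]\land[\bar\kappa^2=Y])$, the other three formulas express, respectively, that $Y$ is the right neighbour of $X$, that $Y$ is the upper neighbour of $X$, and that $X=(0,0)$.
\end{lemma}

\begin{proof}
For $m=0$, take $\mathrm{Tree}=\top$ and Boolean combinations of bit formulas. For $m=n$, put $\pi_i^+:=\Box^{m-i}\pi_i$, $\pi_i^-:=\Box^{m-i}\neg\pi_i$, and
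\[
\mathrm{Tree}:=\bigwedge_{i=1}^m\Box^{i-1}\bigl(\Diamond\pi_i^+\land\Diamond\pi_i^-\land\Box(\pi_i^+\lor\pi_i^-)\bigr).
\]
Consider a state reached in $i$ steps from a state satisfying $\mathrm{Tree}$. Among the states $m-i$ steps below it, $\pi_1,\dots,\pi_i$ are constant and all values of the remaining address bits occur.

Let $\kappa,\kappa'$ be components of the tracks, giving numbers $x,x'$, and take $\pi_1$ as the most significant bit of a digit position. Then $\Box^m\neg\kappa$ says $x=0$, and $\Box^m(\kappa\leftrightarrow\kappa')$ says $x=x'$. The equation $x'=x+1$ is expressed by $\mathrm{Suc}_0$, where $\mathrm{Suc}_m:=\neg\kappa\land\kappa'$ and
\[
\mathrm{Suc}_i:=\Diamond\mathrm{Suc}_{i+1}\land\Bigl(\Box^{m-i}\bigl(\pi_{i+1}\to(\kappa\leftrightarrow\kappa')\bigr)\lor\Box^{m-i}\bigl(\neg\pi_{i+1}\to(\kappa\land\neg\kappa')\bigr)\Bigr).
\]
Indeed, a block of digits is incremented exactly when one of its halves is incremented, and either the high half is unchanged or the low half passes from all ones to all zeros. The three required formulas are conjunctions of these tests.
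\end{proof}

\begin{theorem}\label{complexity}
Definability in $\MDL$ is $\mathrm{coNEXP}$-complete for formulas of $\ML(\idis)$, and $\mathrm{coN2EXP}$-complete for formulas of $\EMDL$.
\end{theorem}

\begin{proof}
By Theorems \ref{sound} and \ref{small}, $\varphi$ is not definable exactly when a concordant union violates it in a model with at most $N$ states. Here $N$ is $2^{O(|\varphi|^2)}$ or $2^{2^{O(|\varphi|)}}$, respectively. We compute the normal form, and guess the model, the two teams, and a concord with its witnesses $A,B$. The guess can be checked in time polynomial in $N$. This proves the upper bounds.

For hardness, we construct from a tiling instance, in polynomial time, a formula $\varphi$ that is not definable in $\MDL$ if and only if a tiling exists. We use tracks $\bar\kappa^0,\bar\kappa^1,\bar\kappa^2$ and further bit formulas $\tau_d$ for $d\in D$. Put
\[
z:=\neg p\land\Box\bot,\qquad \lambda_d:=\Diamond^{m+1}\tau_d\land\bigwedge_{d'\ne d}\neg\Diamond^{m+1}\tau_{d'}.
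\]
The formulas $\lambda_d$ are exclusive. Let $\mathrm{ok}_{d,d'}$ be the conjunction of $\mathrm{Tree}$, of $\neg\mathrm{Right}$ if $(d,d')\notin\mathrm{Hor}$, of $\neg\mathrm{Up}$ if $(d,d')\notin\mathrm{Ver}$, and of $\neg\mathrm{Origin}$ if $d\ne d_0$. Define the exclusive formulas
\begin{align*}
\sigma_1&:=\Diamond z\land\neg\Diamond p\land\neg\Diamond\Diamond p\land\bigvee_{d_1,d_2}\ \bigwedge_{j=1,2}\Diamond\Bigl(\lambda_{d_j}\land\Diamond\bigl(\mathrm{ok}_{d_1,d_2}\land\Box^m\bigwedge_{i\le\ell}(\kappa^0_i\leftrightarrow\kappa^j_i)\bigr)\Bigr),\\
\sigma_2&:=\neg\Diamond z\land\neg\Diamond p\land\Diamond\Diamond p\land\neg\Diamond\Diamond z\land\bigvee_d\Box(\Diamond p\lor\lambda_d),\\
\sigma_3&:=\neg\Diamond z\land\Diamond p,\\
\sigma_4&:=\neg\Diamond z\land\neg\Diamond p\land\Diamond\Diamond z\land\neg\Diamond\Diamond p.
\end{align*}
Let $\varphi$ be given by Lemma~\ref{parts} with $\psi_3=\psi_4=\bot$ and
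\[
\psi_1:=\Diamond^{m+2}\bigl(\mathrm{Dif}(\bar\kappa^1)\lor\mathrm{Dif}(\bar\kappa^2)\bigr),\qquad
\psi_2:=\Box\bigl(\Box\neg p\lor\Diamond(\neg p\land\Box^m\mathrm{Fun}(\bar\kappa^0))\bigr).
\]
By distributivity, a team falsifies $\varphi$ exactly when it contains a $\sigma_3$-state, a $\sigma_4$-state and, for all words $X_1,X_2,X$, a $\sigma_1$-state satisfying $\eta_{X_1,X_2}$ and a $\sigma_2$-state satisfying $\theta_X$, where
\[
\eta_{X_1,X_2}:=\Box^{m+2}([\bar\kappa^1=X_1]\land[\bar\kappa^2=X_2]),\qquad
\theta_X:=\Diamond\bigl(\Diamond p\land\Box(p\lor\neg\Box^m[\bar\kappa^0=X])\bigr).
\]

\emph{Assume that $\varphi$ is not definable.} Then there is a disconnected critical team $U$. It is the union of its nonempty $\sigma_i$-parts $U_i$. By Corollary~\ref{nested}(ii), a state satisfying $\Diamond z\land\neg\Diamond p$ conflicts with every state satisfying $\Diamond p\land\neg\Diamond z$. So $U_1\cup U_3$ is connected. A $\sigma_2$-state and a $\sigma_4$-state have successors of these two kinds, neither of which is a successor of the other state. So they conflict by Lemma~\ref{criterion}, and $U_2\cup U_4$ is connected. Since $U$ is disconnected, $U_1$ and $U_2$ are concordant.

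For each word $X$, choose $v_X\in U_2$ satisfying $\theta_X$, and a tile $f(X)$ with $v_X\models\Box(\Diamond p\lor\lambda_{f(X)})$. Given $X_1,X_2$, choose $w\in U_1$ satisfying $\eta_{X_1,X_2}$. By $\sigma_1$, there are tiles $d_1,d_2$ and states $s_j,c_j$ with $wRs_jRc_j$ such that
\[
s_j\models\lambda_{d_j}\land\neg\Diamond p,\qquad c_j\models\neg p\land\mathrm{ok}_{d_1,d_2}\land\Box^m[\bar\kappa^0=X_j].
\]
We claim that $d_j=f(X_j)$. Otherwise $s_j\notin R[v]$, where $v=v_{X_j}$. Let $t\in R[v]$ witness $\theta_{X_j}$. Then $t\notin R[w]$, since $w\models\neg\Diamond\Diamond p$. As $w\approx v$, it follows that $s_j\approx t$. But $c_j\in R[s_j]\setminus R[t]$ falsifies $p$, while some state of $R[t]\setminus R[s_j]$ satisfies $p$. This contradicts Corollary~\ref{nested}(ii). Thus $c_1\models\mathrm{ok}_{f(X_1),f(X_2)}$. As $X_1,X_2$ were arbitrary, $f$ is a tiling by Lemma~\ref{arithmetic}.

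\emph{Assume that $f$ is a tiling.} For words $X_1,X_2$ and $j\in\{1,2\}$, take a code carrying $X_j,X_1,X_2$ on $\bar\kappa^0,\bar\kappa^1,\bar\kappa^2$, respectively, at whose leaves $\tau_d$ is true exactly for $d=f(X_j)$. No such code is a dead end. Let $s_{X_1,X_2,j}$ have this code as its only successor. We call it an \emph{$s$-state} with \emph{label} $f(X_j)$. Add dead ends $o$ and $r$, with $p$ true at $r$, and the following states:
\begin{center}
\begin{tabular}{ll}
state & successors\\\hline
$w_{X_1,X_2}$ & $o$, $s_{X_1,X_2,1}$, $s_{X_1,X_2,2}$\\
$t_X$ & $r$ and all the codes not carrying $X$ on $\bar\kappa^0$\\
$v_X$ & $t_X$ and all $s$-states with label $f(X)$\\
$e$ & $o$\\
$h'$ & $e$\\
$h$ & $r$, $e$, all $t_X$ and all $s$-states
\end{tabular}
\end{center}
Then $w_{X_1,X_2}\models\sigma_1\land\eta_{X_1,X_2}$, $v_X\models\sigma_2\land\theta_X$, $h\models\sigma_3$ and $h'\models\sigma_4$. Let $S$ consist of $h$ and all $w_{X_1,X_2}$, and let $T$ consist of $h'$ and all $v_X$. Both teams satisfy $\varphi$, and their union does not.

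It remains to check that $S$ and $T$ are concordant. All their states have the same valuation. The successors of each state of $T$ are successors of $h$, so $h$ is concordant with all of $T$. The states $w_{X_1,X_2}$ and $h'$ have height $m+3$. Finally, for $w=w_{X_1,X_2}$ and $v=v_X$, put $A:=R[w]\setminus R[v]$ and $B:=R[v]$. A state $a\in A$ is $o$ or an $s$-state whose label is not $f(X)$. In either case $R[a]\subseteq R[t_X]$, so $a\approx t_X$. Also, $a$ shares the height $m+2$ with the other states of $B$. Hence $A\times B\subseteq{\approx}$, and $w\approx v$. By Theorem~\ref{sound}, $\varphi$ is not definable in $\MDL$.
\end{proof}

\section{Summary}

We characterized the expressive power of $\MDL$, and of modal logic with any set of $2$-coherent atoms, by adding closure under concordant unions to the two conditions of Hella, Luosto, Sano and Virtema. From this we derived an exact criterion for a set of arguments to yield all of $\ML(\idis)$. We also showed that translations into $\MDL$ have doubly exponential cost from $\ML(\idis)$ and triply exponential cost from $\EMDL$, and we determined the complexity of deciding whether a translation exists.

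The length bounds match up to a constant factor in the top exponent for $\EMDL$, and for $\ML(\idis)$ at each fixed modal depth $k\ge3$. For $\ML(\idis)$ at unbounded depth, we have only placed the top exponent between $\Omega(n)$ and $O(n^2)$. Our results do not cover atoms that fail to be downward closed, or atoms of lower dimension greater than two. By Example~\ref{three}, a characterization for the latter would need closure conditions of a different kind.

\end{document}
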